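\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\MP}{\mathcal P}
\newcommand{\MA}{\mathcal A}
\newcommand{\MC}{\mathcal C}
\newcommand{\MF}{\mathcal F}
\newcommand{\MQ}{\mathcal Q}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\fdepth}{fdepth}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\cosize}{cosize}
\DeclareMathOperator{\sreg}{sreg}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Examples}[Theorem]{Examples}

\begin{document}

\title{Optimal bounds for Stanley depth in terms of size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Herzog, Popescu and Vladoiu that $\sdepth S/I\geq \size I$ for every monomial ideal $I$ of $S=K[x_1,\ldots,x_n]$. This bound and the bound $\sdepth I\geq \size I+1$ are realized by prime filtrations, and both are attained for every prescribed set of associated primes. For squarefree ideals we improve the second bound to $\sdepth I\geq \size I+2\sqrt{n-\size I}-C$, where $C$ is an absolute constant. Up to the value of $C$, this is best possible for every $n$ and every positive size.
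\end{abstract}
\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$, and let $I\subset S$ be a nonzero proper monomial ideal. Denote by $h$ the height of the sum of the associated primes of $S/I$, and by $v$ the least number of these primes having the same sum. The \emph{size} of $I$ is $v+(n-h)-1$. Lyubeznik \cite{L} proved that $\depth S/I\geq\size I$. Herzog, Popescu and Vladoiu \cite{HPV} stated the inequality
\begin{equation}\label{hpv}
\sdepth I\geq \size I+1
\end{equation}
for the Stanley depth, and conjectured that
\begin{equation}\label{conj}
\sdepth S/I\geq \size I.
\end{equation}
Since Stanley's conjecture $\sdepth\geq\depth$ is false \cite{DGKM}, it cannot be used to deduce these inequalities from that of Lyubeznik.

As Y.-H.~Shen observed, the proof of \eqref{hpv} in \cite{HPV} is valid only for squarefree ideals. D.~Popescu \cite{P2} treated the general case by polarization, using a recursively defined variant of the size. Inequality \eqref{conj} was proved for squarefree ideals by Tang \cite{T}, and Shen \cite{Sh} obtained a similar bound for quotients of squarefree ideals. Seyed Fakhari \cite{SF} extended Tang's theorem to a class of ideals without embedded primes, and Ichim and Zarojanu \cite{IZ} extended it to ideals whose size behaves well under polarization.

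In Section 1 we prove \eqref{conj} for all monomial ideals. In fact we show that $S/I$ and $I$ have prime filtrations whose factors have dimension at least $\size I$ and $\size I+1$, respectively, see Corollary~\ref{conjecture}. This gives \eqref{hpv}, \eqref{conj} and Lyubeznik's inequality at once. Theorem~\ref{sharp} shows that for every set of associated primes there is an ideal with equality in both \eqref{hpv} and \eqref{conj}. Thus no better bounds depending only on $\Ass(S/I)$ exist.

For squarefree ideals, however, \eqref{hpv} is far from optimal. Fl{\o}ystad and Herzog \cite{FH} showed that their Stanley depth is at least of order $\sqrt{2n}$, whatever the size. They used the circular interval partitions of Keller, Shen, Streib and Young \cite{KSSY} and of Ge, Lin and Shen \cite{GLS}. In Section 2 we combine a variant of these partitions with the splitting of variables from \cite{AP,P1,HPV}. This allows us to \emph{add} a square root term to the size. In Section 3 we prove that
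\[
\sdepth I\geq \size I+\frac{n-\size I}{25\sqrt b}
\]
if $I$ is squarefree and its minimal primes have height at most $b$ (Theorem~\ref{height}). In Section 4 we prove that every squarefree $I$ satisfies
\[
\sdepth I\geq \size I+2\sqrt{n-\size I}-C
\]
with an absolute constant $C$ (Theorem~\ref{main}). The first bound is optimal up to the factor $25$. The second, together with Examples~\ref{examples}, shows that the least Stanley depth of a squarefree ideal of size $t$ is $t+2\sqrt{n-t}+O(1)$, uniformly for $1\leq t<n$. We do not determine the bounded term exactly. At the end we translate both bounds into bounds for the Stanley regularity.

\section{Size and prime filtrations of a monomial ideal}

Let $M$ be a finitely generated multigraded $S$-module. A \emph{Stanley decomposition} of $M$ is a finite decomposition $M=\bigoplus_j u_jK[Z_j]$ as a multigraded vector space, where $Z_j$ is a set of variables and $u_jK[Z_j]$ is free over $K[Z_j]$. The largest possible value of $\min_j|Z_j|$ is $\sdepth M$. A \emph{prime filtration} of $M$ is a finite multigraded filtration whose factors are shifts of modules $S/P$ with $P$ a monomial prime. The largest possible value of the least dimension of a factor is $\fdepth M$. One has
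\[
\fdepth M\leq\min\{\depth M,\sdepth M\},
\]
see \cite[Section 1]{HVZ}. We set $\fdepth 0=\sdepth 0=\infty$. Given a finite multigraded filtration of $M$, each of $\fdepth M$ and $\sdepth M$ is at least the minimum of the same invariant over the factors.

Let $X=\{x_1,\ldots,x_n\}$. We identify a monomial prime with the set of variables generating it. By a \emph{family} we mean a set $\MP$ of subsets of $X$ with $\emptyset\in\MP$. For $Y\subset X$ let $\rho(Y)$ be the least number of sets needed to cover $Y$, where each set is a member of $\MP$ or a singleton. The function $\rho$ is monotone, and it drops by at most $1$ when a member of $\MP$ or a single variable is removed from $Y$.

The \emph{family of} a nonzero proper monomial ideal $I$ is $\Ass(S/I)\cup\{\emptyset\}$. For this family,
\begin{equation}\label{rho}
\rho(X)=\size I+1.
\end{equation}
Indeed, the $n-h$ variables lying in no associated prime must be covered by singletons, and any other singleton may be replaced by an associated prime.

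Let $P\in\MP$. An ideal $(x^{a_x}: x\in P\cap Y)$ of $K[Y]$ with all $a_x\geq1$ is called \emph{irreducible of type $P$}. A \emph{$\MP$-ideal} of $K[Y]$ is a finite intersection of such ideals; this includes $0$ and $K[Y]$. By irreducible decomposition, $I$ is a $\MP$-ideal for its own family. If $J$ is a $\MP$-ideal of $K[Y]$, $Z\subset Y$, and $w\in K[Y\setminus Z]$ is a monomial, then $(J:w)\cap K[Z]$ is a $\MP$-ideal of $K[Z]$. It is the intersection of the ideals $Q\cap K[Z]$ over the irreducible components $Q$ of $J$ with $w\notin Q$.

\begin{Lemma}\label{factors}
Let $J$ be a $\MP$-ideal of $K[Y]$, let $Q_i\subset K[Y]$ be irreducible of type $P_i\in\MP$ for $i=1,\ldots,m$, and put $L_i=J\cap Q_1\cap\cdots\cap Q_i$. Then $J/L_m$ has a finite multigraded filtration whose factors are, up to shifts, the $\MP$-ideals
\[
(L_{i-1}:w)\cap K[Y\setminus P_i]\quad\text{of}\quad K[Y\setminus P_i]=K[Y]/(P_i\cap Y).
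\]
Here $1\leq i\leq m$, and $w$ runs through the monomials of $K[P_i\cap Y]$ not in $Q_i$. In particular, only $w=1$ occurs if $Q_i$ is prime.
\end{Lemma}

\begin{proof}
The monomials in $L_{i-1}\setminus L_i$ are the products $wu$, where $w$ is one of the finitely many monomials in the statement and $u$ is a monomial of $(L_{i-1}:w)\cap K[Y\setminus P_i]$. Order the $w$ by decreasing degree. The products belonging to an initial segment of this order span a submodule of $L_{i-1}/L_i$, and the successive quotients are as stated.
\end{proof}

\begin{Theorem}\label{filtration}
Let $L\subset J$ be $\MP$-ideals of $K[Y]$. Then
\[
\fdepth J\geq\rho(Y)\quad\text{and}\quad \fdepth J/L\geq \rho(Y)-1.
\]
\end{Theorem}

\begin{proof}
We prove the first inequality by induction on $|Y|$, the case $Y=\emptyset$ being trivial. Choose $x\in Y$, and put $Y'=Y\setminus\{x\}$ and $J_k=(J:x^k)\cap K[Y']$ for $k\geq0$. The ideals $\sum_{i\leq k}x^iJ_iK[Y]$ form an ascending chain which reaches $J$. Up to shifts, its factors are
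\[
J_0\otimes_KK[x]\quad\text{and}\quad (J_k/J_{k-1})\otimes_KK[x],\quad k\geq1.
\]
Tensoring a prime filtration with $K[x]$ raises the dimension of each factor by $1$. So it suffices to show that the $K[Y']$-modules $J_0$ and $J_k/J_{k-1}$ have $\fdepth$ at least $\rho(Y)-1$.

For $J_0$ this follows from the induction hypothesis. The ideal $J_{k-1}$ is the intersection of $J_k$ with the ideals $Q\cap K[Y']$, where $Q$ runs through the components of $J$ having $x^k$ as a minimal generator. The type $P$ of such a component contains $x$, so that $Y'\setminus P=Y\setminus P$. By Lemma~\ref{factors}, $J_k/J_{k-1}$ is therefore filtered by $\MP$-ideals of rings $K[Y\setminus P]$ with $x\in P$. By induction these have $\fdepth$ at least $\rho(Y\setminus P)\geq\rho(Y)-1$.

For the second inequality, apply Lemma~\ref{factors} to $J$ and the components of $L$, and apply the first inequality to the factors.
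\end{proof}

In view of \eqref{rho} we obtain

\begin{Corollary}\label{conjecture}
Every nonzero proper monomial ideal $I\subset S$ satisfies
\[
\sdepth S/I\geq\fdepth S/I\geq\size I,\qquad \sdepth I\geq\fdepth I\geq\size I+1.
\]
\end{Corollary}

The next result shows that the associated primes give no better lower bounds.

\begin{Theorem}\label{sharp}
Let $\MA$ be a nonempty set of nonzero monomial primes of $S$. Then there is a monomial ideal $I$ with $\Ass(S/I)=\MA$ such that $\sdepth S/I=\size I$ and $\sdepth I=\size I+1$.
\end{Theorem}

\begin{proof}
Let $H$ be the union of the members of $\MA$ and $h=|H|$. Choose $P_1,\ldots,P_v\in\MA$ with union $H$ and $v$ minimal. We may assume that each $P_i$ is maximal in $\MA$. Each $P_i$ contains a variable $y_i$ lying in no other $P_j$. Let $M>(n+1)^n$ be an integer and $N=2nM$. Put $e(P_i)=N$, put $e(P)=(n+1)^{|P|}$ for the other $P\in\MA$, and let
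\[
I=\bigcap_{P\in\MA}P^{e(P)}.
\]
Given $P\in\MA$, consider the monomial with exponent $(n+1)^{|P|-1}$ at the variables of $P$ and exponent $N$ at all others. It lies in every component except $P^{e(P)}$. So the decomposition is irredundant, and $\Ass(S/I)=\MA$.

Assign exponents in $[M,2M-1]$ arbitrarily to the variables of $H\setminus\{y_1,\ldots,y_v\}$. Then choose the exponent of each $y_i$ so that the degree in the variables of $P_i$ is $N$. This gives a set $G$ of $M^{h-v}$ monomials of $K[H]$, with all exponents in $[M,N]$. They are minimal generators of $I$, since each variable of $H$ lies in some $P_i$. Call a monomial \emph{small} if all its exponents are less than $2N$.

Take a Stanley decomposition of $I$ whose spaces have dimension at least $d$. Each $u\in G$ generates one of the spaces, and this space contains at least $N^d$ small monomials. Hence $M^{h-v}N^d\leq(2N)^n$. For large $M$ this forces $d\leq n-h+v=\size I+1$.

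Now let $S/I=\bigoplus_ju_jK[Z_j]$ with monomials $u_j$ and all $|Z_j|\geq d$. Comparing multigraded Hilbert series, we get
\[
\sum_ju_j\prod_{x\notin Z_j}(1-x)=1-\prod_{x\in X}(1-x)\sum_{w\in I\text{ monomial}}w.
\]
Each $u\in G$ has coefficient $-1$ on the right. So $u$ is the product of some $u_j$ and a squarefree monomial. At least $2^{-n}M^{h-v}$ indices $j$ arise in this way.

Fix such a $j$. Since $u_j\prod_{x\in Z_j}x^N\notin I$, there is $P\in\MA$ with $Z_j\cap P=\emptyset$ and $u_j\notin P^{e(P)}$. The exponents of $u_j$ on $H$ are at least $M-1$, so $P=P_i$ for some $i$. Hence all monomials of $u_jK[Z_j]$ have degree in $[N-n,N-1]$ in the variables of $P_i$. At most $vn(2N)^{n-1}$ small monomials have this property for some $i$. Therefore
\[
2^{-n}M^{h-v}N^d\leq vn(2N)^{n-1},
\]
and $d\leq\size I$ for large $M$. Corollary~\ref{conjecture} gives the opposite inequalities.
\end{proof}

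\section{Splitting the variables along a circle}

Let $J\subset K[Y]$ be a squarefree monomial ideal and $W\subset Y$. For $U\subset W$ put $x_U=\prod_{x\in U}x$ and $J_U=(J:x_U)\cap K[Y\setminus W]$. Then $J=\bigoplus_{U\subset W}x_UK[U]\otimes_KJ_U$ as a vector space, so that
\begin{equation}\label{split}
\sdepth J\geq\min_{U\subset W}\{|U|+\sdepth J_U\}.
\end{equation}
We will replace $|U|$ here by a number which is at least about $2\sqrt{|W|}$, at the price of passing to quotients of the ideals $J_U$. Put
\[
\kappa(m)=\lfloor2\sqrt{m+1}\rfloor-2,
\]
so that $2\sqrt m-3<\kappa(m)\leq m$. The following lemma is a variant of the constructions with densities on a circle in \cite{KSSY,GLS,FH}. Here the density is chosen separately for each set.

\begin{Lemma}\label{circle}
Let $W$ be a finite set and $k=\kappa(|W|)$. One can assign to each $U\subset W$ a set $f(U)$ with $U\subset f(U)\subset W$ and $|f(U)|\geq k$, such that $U\subset f(U')$ and $U'\subset f(U)$ together imply that $U$ and $U'$ are comparable under inclusion.
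\end{Lemma}

\begin{proof}
Put $f(\emptyset)=W$, and $f(U)=U$ if $U\neq\emptyset$ and $|U|\geq k$. Now let $0<d=|U|<k$. Arrange $W$ on an oriented circle. An \emph{arc} is a sequence of at most $|W|$ consecutive elements. For $y\in W$ let $\theta_U(y)$ be the minimum of $|A|/|A\cap U|$ over the arcs $A$ which end at $y$ and meet $U$. Given $\delta>0$, call $|A|-\delta|A\cap U|$ the \emph{weight} of $A$. Then $\theta_U(y)\geq\delta$ (respectively $>\delta$) if and only if all nonempty arcs ending at $y$ have nonnegative (respectively positive) weight. We claim:

\smallskip
\noindent$(*)$ \emph{If $\theta_U(x)\geq\delta$ and the arc $A$ starts immediately after $x$, then at least $|A|-\delta|A\cap U|$ elements $z\in A$ satisfy $\theta_U(z)>\delta$.}
\smallskip

Indeed, the weights of the initial segments of $A$ start at $0$ and rise by at most $1$ at each step. So they reach a strict new maximum at least $|A|-\delta|A\cap U|$ times. Suppose that this happens for the segment ending at $z$. Then every nonempty final part of this segment has positive weight. Any longer arc ending at $z$ consists of an arc ending at $x$ followed by the whole segment, so it has positive weight too. This proves $(*)$.

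Take $\delta=k-d+1$. Since $(d+1)\delta\leq(k+2)^2/4\leq|W|+1$, the whole circle has weight $|W|-d\delta\geq k-d>0$. Fix a starting point, and let $x$ be the end of a nonempty initial segment of maximal weight. All arcs ending at $x$ have nonnegative weight. By $(*)$, applied to the whole circle, at least $k-d$ elements have $\theta_U>k-d+1$. They lie outside $U$, because $\theta_U=1$ on $U$.

Let $f(U)$ consist of $U$ and $k-d$ elements with the largest values of $\theta_U$, ties being broken arbitrarily. Let $\delta(U)$ be the smallest of these $k-d$ values. Then
\begin{equation}\label{threshold}
\delta(U)>k-|U|+1\quad\text{and}\quad|\{z:\theta_U(z)>\delta(U)\}|\leq k-|U|-1.
\end{equation}

Suppose that $U\subset f(U')$ and $U'\subset f(U)$, with $U$ and $U'$ incomparable. Then both sets are nonempty and have fewer than $k$ elements. We may assume that $\delta(U)\geq\delta(U')$. There is $x\in U\setminus U'$ such that the next element $y$ of the symmetric difference along the circle lies in $U'\setminus U$. Let $A$ be the arc strictly between $x$ and $y$, and $m=|A\cap U|=|A\cap U'|$. Since $y\in f(U)\setminus U$, we have $|A|+2\geq\delta(U)(m+1)\geq\delta(U')(m+1)$. Since $x\in f(U')\setminus U'$, we have $\theta_{U'}(x)\geq\delta(U')$. By $(*)$, the number of elements with $\theta_{U'}>\delta(U')$ is at least
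\[
|A|-\delta(U')m\geq\delta(U')-2>k-|U'|-1.
\]
This contradicts \eqref{threshold}.
\end{proof}

As in \cite{FH}, we now select intervals greedily. The additional point is that the selection of an interval depends only on a \emph{chain} of subsets of $W$.

\begin{Proposition}\label{lifting}
Let $J\subset K[Y]$ be a squarefree monomial ideal and $W\subset Y$. Then
\[
\sdepth J\geq\min_{U,L}\bigl\{\max\{\kappa(|W|),|U|\}+\sdepth J_U/L\bigr\},
\]
where $U\subset W$, and either $L=0$ or $L=J_{U'}$ for some $U'\subset U$.
\end{Proposition}

\begin{proof}
Let $f$ be as in Lemma~\ref{circle}. Call $U'$ a \emph{predecessor} of $U$ if $U'\subsetneq U\subset f(U')$. Let $\MC(U)$ be the smallest collection which contains $U$ and is closed under taking predecessors. By the lemma, any two predecessors of $U$ are comparable. If $V$ is the largest one, then all the others are predecessors of $V$, so $\MC(U)=\{U\}\cup\MC(V)$. By induction, $\MC(U)$ is a chain.

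Let $\MF$ be a collection of subsets of $W$ closed under taking supersets. By recursion on $|U|$, call $U$ \emph{selected} if $U\in\MF$ and no predecessor of $U$ is selected. Whether $U$ is selected depends only on $\MF\cap\MC(U)$. The intervals $[U,f(U)]$ with $U$ selected have union $\MF$. They are pairwise disjoint. Indeed, if two of them meet, then their lower ends are comparable by the lemma, and so one is a predecessor of the other.

For a monomial $z\in K[Y\setminus W]$ let $\MF_z=\{U\subset W: z\in J_U\}$. For a monomial $w\in K[W]$ we have $wz\in J$ if and only if $\supp w\in\MF_z$. Let $M_U$ be the span of the monomials $z$ such that $U$ is selected for $\MF_z$. Then
\[
J=\bigoplus_{U\subset W}x_UK[f(U)]\otimes_KM_U.
\]
Write $\MC(U)$ as $U=U_0\supsetneq U_1\supsetneq\cdots\supsetneq U_m$, so that $J_{U_0}\supset\cdots\supset J_{U_m}$. The set $\MF_z\cap\MC(U)$ is the same for all monomials $z$ of $J_{U_i}\setminus J_{U_{i+1}}$, and likewise for all monomials of $J_{U_m}$. Hence, as a multigraded vector space, $M_U$ is the direct sum of some of the modules $J_{U_0}/J_{U_1},\ldots,J_{U_{m-1}}/J_{U_m},J_{U_m}$. Inserting optimal Stanley decompositions of these modules gives a Stanley decomposition of $J$. Since $|f(U)|\geq\max\{\kappa(|W|),|U_i|\}$ for all $i$, the assertion follows.
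\end{proof}

Fix a family $\MP$. Taking radicals, one sees that the squarefree $\MP$-ideals of $K[Y]$ are the intersections of primes $(P\cap Y)$ with $P\in\MP$. Let $s(Y)$ be the least Stanley depth of such an ideal, the unit ideal included.

\begin{Corollary}\label{recursion}
Let $W\subset Y\subset X$. Then
\begin{enumerate}
\item[(a)] $s(Y)\geq\rho(Y)$ and $s(Y)\geq s(Y\setminus W)$;
\item[(b)] $s(Y)\geq\kappa(|W|)+s(Y\setminus(W\cup P))$ for some $P\in\MP$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{filtration} and \eqref{split}. For (b), apply Proposition~\ref{lifting} to an ideal attaining $s(Y)$. By Lemma~\ref{factors}, each $J_U/L$ is filtered by squarefree $\MP$-ideals of rings $K[Y\setminus(W\cup P)]$.
\end{proof}

\section{Stanley depth, size and the heights of the minimal primes}

Put $\beta(Y)=|Y|-\rho(Y)$. This function is nonnegative, and it increases by $0$ or $1$ when a variable is added to $Y$.

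\begin{Theorem}\label{height}
Let $I\subset S$ be a nonzero proper squarefree monomial ideal whose minimal primes have height at most $b$. Then
\[
\sdepth I\geq\size I+\frac{n-\size I}{25\sqrt b}.
\]
More generally, let $\MP$ be a family, $Y\subset X$, and $b\geq1$ a real number with $|P\cap Y|\leq b$ for all $P\in\MP$. Then $s(Y)\geq\rho(Y)-1+(\beta(Y)+1)/(25\sqrt b)$.
\end{Theorem}

\begin{proof}
By \eqref{rho} it is enough to prove the second statement. Put
\[
\alpha=\frac1{25\sqrt b},\qquad\mu(Y)=\rho(Y)+\alpha\beta(Y),\qquad e(r)=5\alpha\binom{\min\{r,5\}}2.
\]
For integers $1\leq r\leq b$ one checks that $e(r)+\alpha\leq51/(25\sqrt5)<1$. So it suffices to show that
\[
s(Y)\geq\mu(Y)-e(r)
\]
whenever $r$ is such an integer and $|P\cap Y|\leq r$ for all $P\in\MP$. We do this by induction on $|Y|$, for all families and all $r$ at once.

Let $J$ be a nonzero squarefree $\MP$-ideal of $K[Y]$. If $J=K[Y]$, then $\sdepth J=|Y|\geq\mu(Y)$. Otherwise replace $\MP$ by the family of $J$, and $r$ by the largest height of a minimal prime of $J$. Since $\mu(Y)=(1-\alpha)\rho(Y)+\alpha|Y|$, this does not decrease $\mu(Y)-e(r)$. Removing a variable lowers $\mu$ by at most $1$, and removing a member of $\MP$ lowers it by at most $1+\alpha(r-1)$. Note also that $\alpha r\leq\sqrt r/25$.

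If $J$ has a minimal prime $(x)$, then \eqref{split} with $W=\{x\}$ gives $\sdepth J\geq1+s(Y\setminus\{x\})$, and we are done by induction. So assume that all minimal primes have height at least $2$. We distinguish three cases.

\emph{Case 1: $r\geq6$.} Apply Corollary~\ref{recursion}(b) with $W$ a minimal prime of height $r$. By induction,
\[
\sdepth J\geq\kappa(r)+\mu(Y)-2-2\alpha r-e(r).
\]
We have $\kappa(r)-2\geq1$ for $r\geq6$, and $\kappa(r)-2\geq2\sqrt r-5\geq\sqrt r/3$ for $r\geq9$. Hence $\kappa(r)-2\geq2\alpha r$, as required.

\emph{Case 2: $r\leq5$, and $J$ has six pairwise disjoint minimal primes.} Let $W$ be their union and $Z=Y\setminus W$. For two of these primes $P,P'$, consider the subsets of $P\cup P'$ meeting both. Among them, each set with two elements lies in at least two sets with three elements, and each set with three elements contains exactly two sets with two elements. By Hall's theorem, the former can be matched to distinct supersets among the latter. So the subsets meeting both $P$ and $P'$ can be partitioned into intervals $[B,T]$ with $|B|\geq2$ and $|T|\geq3$.

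Taking the product of three such partitions, we partition the subsets of $W$ meeting all six primes into intervals $[B,T]$ with $|B|\geq6$ and $|T|\geq9$. Accordingly,
\[
J=\bigoplus_{[B,T]}x_BK[B]\otimes_K\bigl((J:x_B)\cap K[(T\setminus B)\cup Z]\bigr).
\]
Since $\kappa(3)=2$ and $\kappa(2)=1$, we always have $|B|+\kappa(|T\setminus B|)\geq8$. Corollary~\ref{recursion}(b) and the induction hypothesis give
\[
\sdepth J\geq8+\min_{P\in\MP}s(Z\setminus P)\geq8+\mu(Y)-7-7\alpha r-e(r).
\]
This suffices, because $7\alpha r\leq7\sqrt5/25<1$.

\emph{Case 3: $r\leq5$, and there are no six such primes.} Let $W$ be the union of a maximal collection of pairwise disjoint minimal primes, say of $m\leq5$ of them. Every minimal prime meets $W$, and so has at most $r-1$ elements in $Y\setminus W$. Moreover $J_U\neq0$ implies $|U|\geq m$. By \eqref{split} and induction,
\[
\sdepth J\geq m+s(Y\setminus W)\geq\mu(Y)-5\alpha(r-1)-e(r-1)=\mu(Y)-e(r).\qedhere
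\]
\end{proof}

For every $P\in\MP$ we have $\rho(Y)\leq1+|Y\setminus P|$, that is, $|P\cap Y|\leq\beta(Y)+1$. So the theorem implies, for every family and every $Y$, that
\begin{equation}\label{weak}
s(Y)\geq\rho(Y)-1+\tfrac1{25}\sqrt{\beta(Y)}.
\end{equation}

\section{The least Stanley depth of a squarefree ideal of given size}

We now raise the coefficient $1/25$ in \eqref{weak} to its optimal value $2$. All constants implied by the $O$-notation are absolute.

\begin{Theorem}\label{main}
There is an absolute constant $C$ such that every nonzero proper squarefree monomial ideal $I\subset S$ satisfies
\[
\sdepth I\geq\size I+2\sqrt{n-\size I}-C.
\]
If $n-\size I$ is sufficiently large, one may take $C=8$.
\end{Theorem}

\begin{proof}
Let $\MP$ be the family of $I$. Put $p=\rho(X)=\size I+1$ and $c=\beta(X)=n-p$. By Corollary~\ref{conjecture}, bounded values of $c$ are covered by enlarging $C$. So we may assume that $c$ is large, and also that
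\begin{equation}\label{assume}
s(X)\leq\sdepth I<p+2\sqrt c.
\end{equation}
For every $Y\subset X$ we have $|X\setminus Y|\geq c-\beta(Y)\geq0$, and hence
\begin{equation}\label{kappa}
\kappa(|X\setminus Y|)\geq2\sqrt{c-\beta(Y)}-3\geq2\sqrt c-\frac{2\beta(Y)}{\sqrt c}-3.
\end{equation}

Suppose that $\rho(Y)\geq p-3$. By Corollary~\ref{recursion}(b) there is $P\in\MP$ with $s(X)\geq\kappa(|X\setminus Y|)+s(Y\setminus P)$. Together with \eqref{weak}, \eqref{assume} and \eqref{kappa}, this gives
\begin{equation}\label{square}
\sqrt{\beta(Y\setminus P)}\leq25\Bigl(8+\frac{2\beta(Y)}{\sqrt c}\Bigr).
\end{equation}
By Lemma~\ref{start} below there is a set $Y_1$ with $\rho(Y_1)\geq p-1$ and $\beta(Y_1)=O(c^{9/10})$. Applying \eqref{square} three times, we get sets $Y_2,Y_3,Y_4$ with $\rho(Y_i)\geq p-i$ and
\[
\beta(Y_2)=O(c^{4/5}),\qquad\beta(Y_3)=O(c^{3/5}),\qquad\beta(Y_4)=O(c^{1/5}).
\]
Finally, Corollary~\ref{recursion} and \eqref{kappa} yield
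\[
\sdepth I\geq\kappa(|X\setminus Y_4|)+\rho(Y_4)-1\geq\size I+2\sqrt c-7-O(c^{-3/10}).
\]
Since $n-\size I=c+1$, the theorem follows.
\end{proof}

\begin{Lemma}\label{start}
With the notation of the preceding proof, assume that $c$ is sufficiently large and that \eqref{assume} holds. Then there is $Y_1\subset X$ with $\rho(Y_1)\geq p-1$ and $\beta(Y_1)=O(c^{9/10})$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} Starting with $X$, remove a member of $\MP$ as long as there is one containing more than $c^{2/3}+1$ of the remaining variables. Each removal lowers $\beta$ by more than $c^{2/3}$, so there are at most $c^{1/3}$ removals. The remaining set $Y_0$ satisfies
\[
\rho(Y_0)\geq p-c^{1/3}\quad\text{and}\quad|P\cap Y_0|\leq c^{2/3}+1\quad\text{for all }P\in\MP.
\]
Since $s(Y_0)\leq s(X)<p+2\sqrt c$, Theorem~\ref{height} gives $\beta(Y_0)=O(c^{5/6})$. The set $W_0=X\setminus Y_0$ has at most $n-\rho(Y_0)\leq2c$ elements.

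\emph{Step 2.} Call two distinct variables \emph{neighbors} if some member of $\MP$ contains both. Let $H$ be the set of variables in $W_0$ with at least $6c$ neighbors. We claim that $\rho(X\setminus H)=p$.

Shrink an optimal cover of $X\setminus H$ to a partition. The parts with more than one element contain at most $2\beta(X\setminus H)\leq2c$ variables in total. Also $|H|\leq2c$. So each $x\in H$ has at least $2c$ neighbors $y$ such that $\{y\}$ is a part, and we can choose distinct such neighbors for the elements of $H$. Replace each chosen part $\{y\}$ by a member of $\MP$ containing $x$ and $y$. This gives a cover of $X$ by $\rho(X\setminus H)$ sets and proves the claim.

Put $W_1=W_0\setminus H$. It now suffices to find $P\in\MP$ with $|W_1\setminus P|\leq c^{9/10}$. Indeed, $Y_1=X\setminus(H\cup P)$ then satisfies $\rho(Y_1)\geq p-1$. It is contained in $Y_0\cup(W_1\setminus P)$, so $\beta(Y_1)\leq\beta(Y_0)+c^{9/10}$. We therefore suppose that
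\begin{equation}\label{contra}
|W_1\setminus P|>c^{9/10}\quad\text{for all }P\in\MP,
\end{equation}
and derive a contradiction.

\emph{Step 3.} Let $q=3\sqrt c$. Consider the pairs $(A,V)$ with $A\subset Y_0$, $V\subset W_0$ and $|V|\leq2q$, for which some $P\in\MP$ satisfies
\[
P\cap W_1\neq\emptyset,\qquad P\cap Y_0=A,\qquad P\cap V=\emptyset.
\]
For each such pair choose one such $P$. Let $\MQ\subset\MP$ consist of the chosen members and of all members disjoint from $W_1$.

By the definition of $H$, the members of $\MP$ meeting $W_1$ involve at most $12c^2$ variables altogether. Since $|A|\leq c^{2/3}+1$, the number of pairs is $\exp(O(c^{2/3}\log c))$. The same bound holds for the number of distinct sets $W_1\setminus P$ with $P\in\MQ$.

Form $R\subset W_1$ by including each variable independently with probability $c^{-1/6}$. By Markov's inequality, $|R|\leq4c^{5/6}$ with probability at least $1/2$. For fixed $P$, the mean of $|R\setminus P|$ is at least $c^{11/15}$ by \eqref{contra}. By Chernoff's inequality, $|R\setminus P|<c^{11/15}/2$ has probability at most $\exp(-c^{11/15}/8)$. As $11/15>2/3$, we can fix $R$ such that
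\[
|R|\leq4c^{5/6}\quad\text{and}\quad|R\setminus P|\geq c^{11/15}/2\quad\text{for all }P\in\MQ.
\]

\emph{Step 4.} Put $Y=Y_0\cup R$ and $W=X\setminus Y$. Then $\beta(Y)=O(c^{5/6})$, so $\kappa(|W|)\geq2\sqrt c-O(c^{1/3})$ by \eqref{kappa}. We show that every term
\begin{equation}\label{term}
\max\{\kappa(|W|),|U|\}+\sdepth I_U/L
\end{equation}
in Proposition~\ref{lifting} is at least $p+2\sqrt c$. This will contradict \eqref{assume}.

Let $p'=p-c^{1/3}-1$. Then $\rho(Y_0\setminus P)\geq p'$ for all $P\in\MP$, and $q+p'\geq p+2\sqrt c$. By Theorem~\ref{filtration} we have $\sdepth I_U/L\geq\rho(Y)-1\geq p'$, which settles the case $|U|>q$.

Now let $|U|\leq q$. If $L=I_{U'}$, then $L$ is the intersection of the primes $(P\cap Y)$, where $P$ runs through the minimal primes of $I$ disjoint from $U'$. List these $P$ so that the members of $\MQ$ come first. For the term with $L=0$, use the list consisting of $\emptyset\in\MQ$ alone. Lemma~\ref{factors} filters $I_U/L$ by squarefree $\MP$-ideals $N_P\subset K[Y\setminus P]$, one for each $P$ in the list. Moreover $N_P\subset(P'\cap Y)$ whenever $P'$ precedes $P$. It suffices to bound \eqref{term} with $N_P$ in place of $I_U/L$.

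If $P\in\MQ$, then
\[
\beta(Y\setminus P)\geq|R\setminus P|+|Y_0\setminus P|-p\geq c^{11/15}/2+p'-p\geq c^{11/15}/4.
\]
Hence \eqref{weak} gives
\[
\kappa(|W|)+\sdepth N_P\geq p+2\sqrt c-O(c^{1/3})+c^{11/30}/50\geq p+2\sqrt c.
\]

If $P\notin\MQ$, then $P$ meets $W_1$. We claim that every monomial $z\in N_P$ involves more than $q$ variables of $R$. Otherwise $V=U'\cup(R\cap\supp z)$ has at most $2q$ elements and is disjoint from $P$. Let $P'\in\MQ$ be the member chosen for the pair $(P\cap Y_0,V)$. It is a minimal prime of $I$ disjoint from $U'$, so it precedes $P$ in the list, and $z\in(P'\cap Y)$. But $P'$ misses $R\cap\supp z$, and $P'\cap Y_0=P\cap Y_0$ misses $\supp z$ as well. This contradiction proves the claim. Applying \eqref{split} to $N_P$ and the set $R\setminus P$, we obtain
\[
\sdepth N_P\geq q+s(Y_0\setminus P)\geq q+p'\geq p+2\sqrt c.\qedhere
\]
\end{proof}

The following examples show that Theorems~\ref{height} and~\ref{main} are optimal up to their constants. The count is the usual one for squarefree Veronese ideals, compare \cite{KSSY}.

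\begin{Examples}\label{examples}
Let $n=km+l$ with $k\geq1$, $m\geq2$ and $l\geq0$, and put $d=\lceil\sqrt m\rceil$. Choose $k$ disjoint blocks of $m$ variables. Let $I$ be generated by the squarefree monomials of degree $kd$ having $d$ variables in each block. The minimal primes of $I$ are the subsets of a block with $b=m-d+1$ elements. Since $2\leq d\leq m/2+1$, exactly two of them are needed to cover a block. So $\size I=2k+l-1$.

The ideal $I$ has $g=\binom md^k$ minimal generators, and it contains $g(k(m-d)/(d+1)+l)$ squarefree monomials of degree $kd+1$. In a Stanley decomposition, each minimal generator $u$ gives a space $uK[Z]$ containing at least $|Z|-kd$ of these monomials. Hence
\[
\sdepth I\leq kd+\frac{k(m-d)}{d+1}+l\leq2k\sqrt m+l.
\]

(i) Let $1\leq t<n$, and take $k=1$, $l=t-1$ and $m=n-t+1$. Then $\size I=t$ and $\sdepth I\leq t+2\sqrt{n-t}$. So the least Stanley depth of a squarefree ideal of size $t$ lies between $t+2\sqrt{n-t}-C$ and $t+2\sqrt{n-t}$.

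(ii) If $m\geq4$, then $n-\size I\geq km/2$. Therefore $\sdepth I\leq\size I+4(n-\size I)/\sqrt b$ for all $k$ and $l$.
\end{Examples}

There is no similar improvement for $\sdepth S/I$ or for $\fdepth I$. A monomial prime $I$ of height $n-t$ has size $t$, and satisfies $\sdepth S/I=t$ and $\depth I=t+1$. By Theorem~\ref{sharp}, the hypothesis that $I$ is squarefree cannot be dropped either.

Finally we dualize, as in \cite{HPV}. The \emph{Stanley regularity} $\sreg M$ is the least value of $\max_j\deg u_j$ over the Stanley decompositions $M=\bigoplus_ju_jK[Z_j]$. Let $I$ be squarefree with Alexander dual $I^\vee$. The minimal primes of $I^\vee$ are the supports of the minimal generators of $I$, and the \emph{cosize} of $I$ equals $n-1-\size I^\vee$. By Soleyman Jahan \cite[Theorem 3.9]{SJ}, one has $\sreg S/I=n-\sdepth I^\vee$. The bound $\sreg S/I\leq\cosize I$ of \cite{HPV} now improves as follows.

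\begin{Corollary}
Let $I\subset S$ be a nonzero proper squarefree monomial ideal generated in degrees at most $b$, and let $c=\cosize I$. Then
\[
\sreg S/I\leq c+1-2\sqrt{c+1}+C\quad\text{and}\quad\sreg S/I\leq\Bigl(1-\frac1{25\sqrt b}\Bigr)(c+1).
\]
\end{Corollary}

\begin{proof}
Apply Theorems~\ref{main} and~\ref{height} to $I^\vee$, for which $n-\size I^\vee=c+1$.
\end{proof}

\end{document}
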